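\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\M}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\car}{char}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Saito's criterion for quasihomogeneity in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of K. Saito, an isolated hypersurface singularity in characteristic
zero is quasihomogeneous exactly when its Milnor number $\mu$ equals its Tjurina
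number $\tau$. In characteristic $p$ the criterion can fail, even when $p$ is much
larger than $\mu$. We describe the power series with $\mu=\tau$ in every positive
characteristic, and we prove that Saito's theorem holds, in any number of
variables, as soon as $p>\mu^3$. For $\mu\geqslant 2700$ the condition
$p>(\mu+1)^3/27$ is enough. The constant $1/27$ is optimal if a certain cubic
polynomial takes infinitely many prime values. For plane curves the condition
$p>3\mu^2$ is enough, and here the exponent is optimal unconditionally.
\medskip

{\small \noindent Keywords: Singularities in positive characteristic,
quasihomogeneous singularities, Milnor number, Tjurina number\medskip

\noindent 2020 Mathematics Subject Classification: 14B05, 14G17, 14H20, 32S25}
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and let $\M$ be the maximal ideal of
$R=k[[x_1,\ldots,x_n]]$. A power series $f\in\M^2$ has a {\em Jacobian ideal}
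$J(f)=\langle \partial_1f,\ldots,\partial_nf\rangle$, a {\em Milnor number} and a
{\em Tjurina number},
\[
\mu(f)=\dim_k R/J(f),\qquad \tau(f)=\dim_k R/(\langle f\rangle+J(f)).
\]
We consider only series with $\mu(f)<\infty$. The {\em corank} of $f$ is the corank
of its Hessian matrix at the origin.

Two series are {\em right equivalent} if an automorphism of the $k$-algebra $R$ takes
one to the other. A polynomial is {\em weighted homogeneous} if the variables can be
given positive rational weights so that each of its monomials has weight $1$. We call
$f$ {\em quasihomogeneous} if it is right equivalent to such a polynomial.

The equality $\mu(f)=\tau(f)$ means that $f\in J(f)$. In characteristic zero, Euler's
identity shows that it holds for every quasihomogeneous series, and K. Saito
\cite{Sa} proved the converse in 1971. The case of plane branches had been settled by
Zariski \cite{Za}. In positive characteristic the converse is false, even for primes
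that are large compared with $\mu(f)$ and with all the exponents in $f$.

\begin{example}\label{first}
Let $\car k=103$ and $f=x^5+y^6+z^7+xyz$. In $k$ one has
$\frac15+\frac16+\frac17=1$, so that
\[
f=\tfrac15\,xf_x+\tfrac16\,yf_y+\tfrac17\,zf_z .
\]
Here $\mu(f)=\tau(f)=17$, but $f$ is not quasihomogeneous (see Example
\ref{cubic}).
\end{example}

This raises two problems. The first is to find what the equality $\mu=\tau$ means in
characteristic $p$. The second is to find how large $p$ must be, for a given Milnor
number, for Saito's theorem to hold. Boubakri, Greuel and Markwig studied
quasihomogeneous singularities in positive characteristic in \cite[Section 2]{BGM1},
where they recall Saito's theorem for characteristic zero and treat the easy
implication when $p$ does not divide the weighted degree. We know of no general
converse in the literature.

The first problem is solved in Theorem \ref{grading}: the equality $\mu=\tau$ says that
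$f$ has degree $1$ for a grading of $R$ by $\Z/p\Z$. Together with a theorem of Hefez,
Rodrigues and Salom\~ao \cite{HRS}, this gives a version of Zariski's theorem for plane
branches (Corollary \ref{branches}).

Our main result, Theorem \ref{main}, concerns the second problem. It says that
{\em Saito's theorem holds whenever $p>\mu^3$}, and that for $\mu\geqslant2700$ it
holds whenever $p>(\mu+1)^3/27$. To prove it one has to replace weights modulo $p$ by
rational weights. Cramer's rule, applied to the exponents of $f$, leads only to bounds
whose degree in $\mu$ grows with the number of variables. The point of the theorem is
that degree $3$ suffices in all dimensions, with the same leading constant as in the
family of surfaces to which Example \ref{first} belongs.

The proof lifts $f$ to characteristic zero. There we read off rational weights from
orders of vanishing along polar curves, in the manner of Teissier \cite{Te}, with the
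help of the theorem of L\^e and Saito \cite{LS} on families with constant Milnor
number. To control the denominators we adapt an argument of Hertling and Kurbel
\cite{HK}, who bounded the degree of a weighted homogeneous singularity by means of its
Milnor number. We should also mention that Gonz\'alez-Aguilera and Liendo \cite{GL}
used congruences between weights to bound the prime orders of automorphisms of smooth
projective hypersurfaces. In both of these works the polynomial is known in advance to
be weighted homogeneous.

\section{A fundamental grading}

From now on $k$ has characteristic $p>0$. We say that a power series, over any field, is
{\em homogeneous modulo $p$} if there are $\omega_1,\ldots,\omega_n\in\F_p$ such that
$m_1\omega_1+\cdots+m_n\omega_n=1$ for each of its monomials $x^m$.

As in \cite{Sa}, the starting point is the eigenspace decomposition of a derivation
that fixes $f$. The two cases below correspond to the classical normal forms of a
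vector field $E$ with $E^p=E$ (cf. \cite{RS}).

\begin{theorem}\label{grading}
Let $f\in\M^2$ with $\mu(f)<\infty$. Then $\mu(f)=\tau(f)$ if and only if, in suitable
coordinates, one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $f$ is homogeneous modulo $p$;
\item $f=(1+x_1)\,g$ with $g\in k[[x_1^p,x_2,\ldots,x_n]]$.
\end{enumerate}
In the second case $p$ divides $\mu(f)$.
\end{theorem}

\begin{proof}
In case (i) we have $f=\sum\omega_ix_i\partial_if$, and in case (ii) we have
$f=(1+x_1)\partial_1f$. So $f\in J(f)$ in both cases.

Conversely, let $D=\sum g_i\partial_i$ be a derivation with $Df=f$. For $q=p,p^2,\ldots$
the ideal $\langle x_1^q,\ldots,x_n^q\rangle$ is stable under $D$. The quotient $A_q$ of
$R$ by this ideal is the direct sum of the generalized eigenspaces $A_q(\alpha)$ of $D$,
and Leibniz's rule gives $A_q(\alpha)A_q(\beta)\subset A_q(\alpha+\beta)$. Choose an
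additive map $\lambda\colon k\to\F_p$ with $\lambda(1)=1$, and group the eigenspaces
according to the value of $\lambda(\alpha)$. The resulting decompositions are compatible
with the projections $A_{pq}\to A_q$. In the limit we obtain a decomposition into closed
subspaces
\[
R=\bigoplus_{j\in\F_p}R_j,\qquad R_iR_j\subset R_{i+j},\qquad 1\in R_0,\quad f\in R_1 .
\]

Suppose that $R_j\subset\M$ for all $j\neq0$. Then $\M$ is spanned by homogeneous
elements, so we may choose coordinates $x_i\in R_{\omega_i}$. This is case (i).

Otherwise some $R_j$ with $j\neq 0$ contains a unit. Taking a power and rescaling, we
find $u\in R_1$ with $u(0)=1$. Put $x_1=u-1$ and let $E$ be the derivation that acts on
$R_j$ as multiplication by $j$. Since $Ex_1=u$ is a unit, $x_1\notin\M^2$. From
$R_j=u^jR_0$ we get $\M=(\M\cap R_0)+x_1R$, so $x_1$ can be completed to a coordinate
system by elements $x_2,\ldots,x_n$ of $R_0$. Then $E=(1+x_1)\partial_1$, hence
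$R_0=k[[x_1^p,x_2,\ldots,x_n]]$, and $f\in uR_0$. This is case (ii).

Finally, in case (ii) the ideal $J(f)=\langle g,\partial_2g,\ldots,\partial_ng\rangle$ is
extended from the subring $k[[x_1^p,x_2,\ldots,x_n]]$, over which $R$ is free of rank
$p$. So $p$ divides $\mu(f)$.
\end{proof}

For plane branches the theorem can be expressed through a parametrization. Let
$f\in k[[x,y]]$ be irreducible and singular, let $v_0<\cdots<v_g$ be the minimal
generators of its semigroup of values, and let $c$ be the conductor. By the main theorem
of \cite{HRS}, if $p\nmid v_0\cdots v_g$, then every equation of the branch has Milnor
number $c$.

\begin{corollary}\label{branches}
Suppose that $p\nmid v_0\cdots v_g$. Then $\tau(f)=c$ if and only if, in suitable
coordinates, the branch has a primitive parametrization
\[
x=t^{v_0},\qquad y=t^{v_1}\psi(t^p),\qquad \psi(0)\neq0 .
\]
If moreover $p\geqslant c-v_1$, this happens if and only if the branch is isomorphic to
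$y^{v_0}=x^{v_1}$.
\end{corollary}

\begin{proof}
Let $\Oh=k[[x,y]]/\langle f\rangle$. If $\tau(f)=c$, then Theorem \ref{grading} applies.
Case (ii) cannot occur, since it gives an equation with a zero partial derivative, whose
Milnor number is infinite. So $E=\omega_1x\partial_x+\omega_2y\partial_y$ induces a
nonzero derivation of the field of fractions of $\Oh$. One of the coordinates, say $x$,
has value $v_0$, and we choose a uniformizing parameter $t$ with $x=t^{v_0}$. A
derivation of $k((t))$ kills $k((t^p))$, so it is determined by its value at $t$. Hence
$E=(\omega_1/v_0)\,t\,d/dt$, with $\omega_1\neq0$. The relation $Ey=\omega_2y$ now says
that all exponents of $y(t)$ are congruent modulo $p$. Subtracting from $y$ a series in
$x$, we remove the exponents divisible by $v_0$, and what is left has order $v_1$.

Conversely, given such a parametrization, $E=v_0x\partial_x+v_1y\partial_y$ preserves
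$\langle f\rangle$. We may take $f$ to be a Weierstrass polynomial of degree $v_0$ in
$y$. Then $Ef-v_0v_1f$ lies in $\langle f\rangle$ and has smaller degree in $y$, so it is
zero. Thus $f\in J(f)$ and $\tau(f)=\mu(f)=c$.

If $p+v_1\geqslant c$, then $h=y-\psi(0)t^{v_1}$ belongs to $t^ck[[t]]\subset\Oh$. Write
$h=\alpha(x)+\beta(x,y)y$. The value of $h$ exceeds $v_1$ and $v_0\nmid v_1$, so $\beta$
is not a unit. Hence $x$ and $y-h$ generate the maximal ideal, and
$\Oh=k[[t^{v_0},t^{v_1}]]$. The converse is clear.
\end{proof}

\section{Saito's criterion for isolated singularities}

We will use two standard facts. First, $f$ is right equivalent to its Taylor polynomial
of degree $2\mu(f)$ (\cite{GK}, see also \cite[Section 2]{BGM2}). Second, if $p\neq2$
and $f$ has corank $r$, then by the splitting lemma $f$ is right equivalent to
$g(x_1,\ldots,x_r)+x_{r+1}^2+\cdots+x_n^2$, where $g$ has order at least $3$. The series
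$g$ has the same Milnor and Tjurina numbers as $f$. In particular $\mu(f)\geqslant2^r$.

One half of the criterion needs no hypothesis on $p$.

\begin{lemma}\label{easy}
If $f$ is quasihomogeneous and $\mu(f)<\infty$, then $\mu(f)=\tau(f)$.
\end{lemma}

\begin{proof}
Let $f$ be homogeneous of degree $d$ for positive integer weights $v_i$. We show by
induction on $d$ that $f\in J(f)$. If $p\nmid d$, this is Euler's identity. If $p\mid d$,
the identity reads $\sum v_ix_i\partial_if=0$. The partial derivatives form a regular
sequence, so $x_i\in J(f)$ whenever $p\nmid v_i$. Let $h$ be obtained from $f$ by setting
these variables equal to zero. The same substitution kills the corresponding derivatives
$\partial_if$, because their degrees are prime to $p$. Hence $J(f)$ is generated by these
variables together with $J(h)$, and $\mu(h)<\infty$. As $h$ has degree $d/p$ for the
weights $v_j/p$, we get $h\in J(h)$, and so $f\in J(f)$.
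\end{proof}

The next two examples show how large $p$ can be when the other half fails.

\begin{example}\label{cubic}
Let $a,b,c\geqslant4$, suppose that $p$ divides $abc-ab-bc-ca$ but not $abc$, and let
\[
f=x^a+y^b+z^c+xyz .
\]
Then $f=\frac1axf_x+\frac1byf_y+\frac1czf_z$. Modulo $J(f)$ we have
$x^2y\equiv bc\,y^{b-1}z^{c-2}$. By symmetry and Nakayama's lemma, $J(f)$ contains $x^2y$
and the five similar monomials. It follows that a basis of $R/J(f)$ is formed by $1$,
$xyz$ and the positive powers of $x,y,z$ with exponents less than $a,b,c$, respectively.
So $\mu(f)=\tau(f)=a+b+c-1$.

Suppose that $f$ were right equivalent to a weighted homogeneous polynomial $g$. The
cubic part of $g$ is a product of three independent linear forms. These are weighted
homogeneous, and we take them as the coordinates $x,y,z$. Their weights add up to $1$, so
one of them, say $x$, has weight at least $1/3$. As $\mu(g)<\infty$, some monomial of $g$
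is the product of a power $x^e$ and one variable. The cubic part of $g$ is $xyz$, so
$e\geqslant3$, and this monomial has weight greater than $1$. Therefore $f$ is not
quasihomogeneous.

In particular, let $(a,b,c)=(m-1,m,m+1)$ with $m\geqslant5$. Whenever
\begin{equation}\label{primes}
p=m^3-3m^2-m+1
\end{equation}
is prime, the criterion fails in characteristic $p$ for a series with
$(\mu+1)^3/27=m^3$. For $m=6,8,10,14$ we get the primes $103$, $313$, $691$, $2143$.
\end{example}

\begin{example}\label{quadratic}
Let $a,b\geqslant5$, suppose that $p=(a-2)(b-2)-4$ does not divide $2ab$, and let
$f=x^a+y^b+x^2y^2$. Then $f=\frac1axf_x+\frac1byf_y$. From the factorizations
$f_x=x(ax^{a-2}+2y^2)$ and $f_y=y(by^{b-2}+2x^2)$ we get $\mu(f)=\tau(f)=a+b+1$. The
argument of Example \ref{cubic}, applied to the quartic part $x^2y^2$ and to a variable
of weight at least $1/4$, shows that $f$ is not quasihomogeneous.

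Fix a small $\varepsilon>0$. By the Bombieri--Vinogradov theorem, for every large $X$
there are an odd integer $q\in[X^{1/2-\varepsilon},2X^{1/2-\varepsilon}]$ and a prime
$p\in[X,2X]$ with $q\mid p+4$. Taking $a=q+2$ and $b=(p+4)/q+2$, we obtain infinitely
many counterexamples with $\mu=O(p^{1/2+\varepsilon})$.
\end{example}

Our main result says that there are no counterexamples of larger order of magnitude.

\begin{theorem}[Main Theorem]\label{main}
Let $f\in\M^2\subset k[[x_1,\ldots,x_n]]$ have finite Milnor number $\mu$ and corank $r$.
Suppose that $p=\car k$ satisfies one of the following conditions:
\begin{enumerate}[{\rm (a)}]
\item $p>\mu^3$;
\item $p>(\mu+1)^3/27$ and $p>9r\mu^2$;
\item $r\leqslant2$ and $p>3\mu^2$.
\end{enumerate}
Then $\mu(f)=\tau(f)$ if and only if $f$ is quasihomogeneous.
\end{theorem}

\begin{remark}
If $\mu\geqslant2700$, then $2^r\leqslant\mu$ implies $243\,r\leqslant\mu$, so the second
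inequality in (b) follows from the first. By Example \ref{quadratic}, the exponent $2$ in
(c) cannot be lowered.
\end{remark}

Theorem \ref{main} will be deduced from the following statement about complex
polynomials, which is proved in Section \ref{keysection}.

\begin{theorem}[Key Theorem]\label{key}
Let $F\in\C[x_1,\ldots,x_n]$, with $n\geqslant1$, have order at least $3$ and Milnor
number at most $\mu$ at the origin. Let $p$ be a prime satisfying {\rm (a)}, {\rm (b)} or
{\rm (c)} with $r=n$, and suppose that $F$ is homogeneous modulo $p$. Then there are
rational weights $w_1,\ldots,w_n\in(0,\frac12)$ for which every monomial of $F$ has
weight either equal to $1$ or greater than $\mu+1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{easy}, only the case $\mu(f)=\tau(f)$ has to be considered. If $r=0$, then
$\mu=1$ and $f$ is right equivalent to its quadratic part. If $r\geqslant1$, then
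$\mu\geqslant2$, and each of the three conditions gives $p>\mu$. In particular $p$ is
odd, so by the splitting lemma we may assume that $n=r$ and $f\in\M^3$.

Since $p\nmid\mu$, Theorem \ref{grading} provides coordinates in which $f$ is homogeneous
modulo $p$. We replace $f$ by its Taylor polynomial of degree $2\mu$, which is still
homogeneous modulo $p$.

Consider the polynomials $H$, over any field, whose monomials are among those of $f$. The
ideal $J(H)+\M^{\mu+1}$ has codimension at most $\mu$ if and only if a certain matrix has
a nonzero minor of a certain size. The entries of this matrix are linear forms, with
integer coefficients, in the coefficients of $H$. One of these minors does not vanish at
$f$, so it is a nonzero polynomial over $\Z$. Hence there is a complex polynomial $F$,
with exactly the same monomials as $f$, for which $J(F)+\M^{\mu+1}$ has codimension at
most $\mu$. Such an ideal contains $\M^\mu$. By Nakayama's lemma
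$\M^\mu\subset J(F)$, and therefore $\mu(F)\leqslant\mu$.

Apply Theorem \ref{key} to $F$. Every monomial of $F$ has degree at most $2\mu$, hence
weight less than $\mu$, hence weight $1$. So $f$ is weighted homogeneous.
\end{proof}

The Key Theorem also restricts the symmetries of complex singularities.

\begin{corollary}
Let $F\in\C\{x_1,\ldots,x_n\}$ have order at least $3$ and finite Milnor number $\mu$,
and suppose that $F$ is not quasihomogeneous. If an automorphism $\sigma$ of $(\C^n,0)$
of prime order $p$ satisfies $F\circ\sigma=\zeta F$ for a constant $\zeta\neq1$, then
$p\leqslant\mu^3$. If $\mu\geqslant2700$, then $p\leqslant(\mu+1)^3/27$.
\end{corollary}

\begin{proof}
In coordinates in which $\sigma$ is linear and diagonal, $F$ is homogeneous modulo $p$.
For larger $p$, Theorem \ref{key} would show that the Taylor polynomial of $F$ of degree
$2\mu$ is weighted homogeneous.
\end{proof}

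\section{Proof of the Key Theorem}\label{keysection}

Throughout this section $F$, $\mu$ and $p$ are as in Theorem \ref{key}, and
$\omega_1,\ldots,\omega_n\in\F_p$ are weights for which $F$ is homogeneous modulo $p$. We
write $N=\{1,\ldots,n\}$ and $M=\C[[x_1,\ldots,x_n]]/J(F)$. Since $J(F)\subset\M^2$, we
have $\mu\geqslant n+1$. So each of the conditions (a), (b), (c) implies
\begin{equation}\label{size}
p>(n+1)\mu^2\geqslant2\mu^2 .
\end{equation}

We first lift each $\omega_i$ separately to a rational number of small denominator. The
main step, Proposition \ref{core}, is to show that no monomial of $F$ then has weight
less than $1$.

We need a lower bound for codimensions. For a Jacobian ideal and $\mathfrak b=0$ it is a
known inequality for the Milnor number (cf. \cite{FT}).

\begin{lemma}\label{colength}
Give the variables $x_1,\ldots,x_s$ positive rational weights $u_1,\ldots,u_s$, and let
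$c_1,\ldots,c_s$ be positive rational numbers. For each $j$, let
$h_j\in\C[[x_1,\ldots,x_s]]$ have only monomials of weight at least $c_j$. Let
$\mathfrak b$ be an ideal whose elements have only monomials of weight at least
$e=c_1+\cdots+c_s$. Then
\[
\dim_\C\frac{\C[[x_1,\ldots,x_s]]}{\langle h_1,\ldots,h_s\rangle+\mathfrak b}
\;\geqslant\;\frac{c_1\cdots c_s}{u_1\cdots u_s}.
\]
\end{lemma}

\begin{proof}
After a common rescaling, the $u_i$ and the $c_j$ are integers. The substitution
$x_i\mapsto x_i^{u_i}$ multiplies the dimension by $u_1\cdots u_s$. So we may assume that
all $u_i$ equal $1$ and that $\mathfrak b=\M^e$.

For general $t\in\C$, the parts of degree $c_j$ of the series $h_j+tx_j^{c_j}$ form a
regular sequence, because this is so for $t=\infty$. These series then generate an ideal
of codimension $c_1\cdots c_s$ which contains $\M^e$. The codimension of
$\langle h_1+tx_1^{c_1},\ldots,h_s+tx_s^{c_s}\rangle+\M^e$ is upper semicontinuous in
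$t$, and the claim follows by putting $t=0$.
\end{proof}

For $i\in N$, let $a_i$ be the least order of a partial derivative of $F$ along the
$x_i$-axis. Then $2\leqslant a_i<\infty$, and we can choose an index $\kappa(i)$,
possibly equal to $i$, such that $x_i^{a_i}x_{\kappa(i)}$ is a monomial of $F$.

We recall the theorem of L\^e and Saito (\cite{LS}, see also \cite[Theorem 1.1]{Gr}). Let
$F_s(x)$ be a holomorphic family of germs with $F_s(0)=0$, whose Milnor number at the
origin is finite and constant for small $s$. Then every holomorphic arc
$\phi\colon(\C,0)\to(\C^n\times\C,0)$ not contained in $\{0\}\times\C$ satisfies
\begin{equation}\label{lesaito}
\ord\Big(\frac{\partial F_s}{\partial s}\circ\phi\Big)>
\min_j\ \ord\big(\partial_jF_s\circ\phi\big).
\end{equation}

\begin{lemma}\label{weights}
For each $i\in N$ there is a rational number $w_i$, whose denominator $d_i$ in lowest
terms is prime to $p$, such that
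\[
w_i\equiv\omega_i \pmod p,\qquad 0<w_i<1/a_i,\qquad d_i(1-w_i)\leqslant\mu .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the germ defined by the derivatives $\partial_jF$ with $j\neq i$. It is a
complete intersection curve. For a branch $\gamma$ of $\Gamma$, let $v_\gamma$ be its
valuation and $e_\gamma\geqslant1$ its multiplicity as a component of $\Gamma$. The family
$F_s=F+sx_i^{a_i}$ has the same curve $\Gamma$ for all $s$, so
\[
\mu(F_s)=\sum_\gamma e_\gamma\, v_\gamma\big(\partial_iF+sa_ix_i^{a_i-1}\big).
\]
Putting $s=0$, we see that $\Gamma$ has at most $\mu$ branches and that
$v_\gamma(\partial_iF)\leqslant\mu$ for each of them.

If we had $v_\gamma(\partial_iF)\leqslant(a_i-1)v_\gamma(x_i)$ for every $\gamma$, then
$\mu(F_s)$ would be constant for small $s$. This contradicts \eqref{lesaito}, since on the
$x_i$-axis of $\C^n\times\{0\}$ both sides equal $a_i$. So there is a branch $\gamma$ on
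which $\alpha=v_\gamma(x_i)$ and $\beta=v_\gamma(\partial_iF)$ satisfy
\[
0<(a_i-1)\alpha<\beta\leqslant\mu .
\]
Along $\gamma$ we have $dF=\partial_iF\,dx_i$, and so $v_\gamma(F)=\alpha+\beta$.

Let $\zeta$ be a primitive $p$-th root of unity and let $\sigma$ be the map
$x_j\mapsto\zeta^{\omega_j}x_j$, $j\in N$. It multiplies $F$ by $\zeta$ and each
$\partial_jF$ by a constant, so it permutes the branches of $\Gamma$. There are fewer
than $p$ of them, hence $\sigma$ preserves $\gamma$. The induced automorphism of the
normalization of $\gamma$ has derivative $\zeta^l$ at the origin, for some integer $l$.
Comparing the leading terms of $x_i$ and of $F$ along $\gamma$, we find
\[
l\alpha\equiv\omega_i,\qquad l(\alpha+\beta)\equiv1\pmod p .
\]
Thus $w_i=\alpha/(\alpha+\beta)$ has the required properties, the last one because
$d_i(1-w_i)\leqslant\beta$.
\end{proof}

We fix these weights. Note that $w_i<1/2$ and $3\leqslant d_i<2\mu$. The weight
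$w(m)=\sum m_iw_i$ of a monomial $x^m$ of $F$ is congruent to $1$ modulo $p$. Hence, if
$d$ is a positive integer with $d\,w(m)\in\Z$, then
\begin{equation}\label{gap}
w(m)=1\qquad\text{or}\qquad d\,|w(m)-1|\geqslant p .
\end{equation}

Let us apply this to $x_i^{a_i}x_j$, where $j=\kappa(i)$. The number
$\delta=a_iw_i+w_j-1$ satisfies
\[
-(1-w_i)(1-w_j)\leqslant\delta<\tfrac12<2(1-w_i)(1-w_j).
\]
So $d_id_j|\delta|\leqslant2\mu^2<p$, and $\delta=0$. Therefore, for all $i\in N$,
\begin{equation}\label{chain}
a_iw_i+w_{\kappa(i)}=1,\qquad d_{\kappa(i)}\mid d_i\mid a_id_{\kappa(i)},\qquad
\frac{1-w_i}{w_i}=a_i\,\frac{1-w_i}{1-w_{\kappa(i)}} .
\end{equation}

We call a subset $I\subset N$ {\em closed} if $\kappa(I)\subset I$, and we denote by
$\overline S$ the smallest closed set containing $S$. For $S\subset N$ we put
\[
d(S)=\lcm\{d_i;\ i\in S\},\qquad \eta(S)=\prod_{i\in S}(1-w_i),\qquad
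\Pi(S)=\prod_{i\in S}\frac{1-w_i}{w_i},
\]
all three being $1$ for the empty set. By \eqref{chain}, $d(\overline S)=d(S)$. The
factors of $\Pi(S)$ are greater than $1$, so $\Pi(S)$ increases with $S$.

The next lemma is an adaptation of \cite[Section 4]{HK}.

\begin{lemma}\label{denominators}
For every closed set $I$ and every $S\subset N$ one has
\begin{equation}\label{relative}
d(I\cup S)\,\eta(S)\leqslant d(I)\,\Pi(\overline S\setminus I).
\end{equation}
Moreover, $d(N)\leqslant(n+1)\,\Pi(N)$.
\end{lemma}

\begin{proof}
Put $\epsilon_i=1-1/d_i$ if $i$ is a periodic point of $\kappa$, and $\epsilon_i=1-w_i$
otherwise. In both cases $\epsilon_i\geqslant1-w_i$, so \eqref{relative} will follow from
\begin{equation}\label{stronger}
d(I\cup S)\prod_{i\in S}\epsilon_i\leqslant d(I)\,\Pi(\overline S\setminus I).
\end{equation}
Adding the elements of $S$ to $I$ one at a time, each with its closure, we reduce to the
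case $S=\{i\}$ with $i\notin I$.

Let $j$ be the first term of the sequence $i,\kappa(i),\kappa^2(i),\ldots$ which lies in
$I$ or is periodic. Let $T$ be the set of the preceding terms and $A=\prod_{l\in T}a_l$.
By \eqref{chain},
\[
d_i\mid Ad_j,\qquad \Pi(T)=A\,\frac{1-w_i}{1-w_j}.
\]
If $j\in I$, then $i$ is not periodic and $\overline S\setminus I=T$. We have
$d(I\cup S)\leqslant A\,d(I)$ and $\Pi(T)\geqslant A\epsilon_i$, as required.

If $j\notin I$, then $j$ lies on a cycle $C$ disjoint from $I$, and
$\overline S\setminus I=T\cup C$. By \eqref{chain}, $\Pi(C)$ equals the integer
$B=\prod_{l\in C}a_l\geqslant2$. Going once around the cycle we get
$w_j\equiv\pm Bw_j$ modulo $\Z$, whence $B\geqslant d_j-1$. If $T$ is empty, this says
that $\Pi(C)\geqslant d_i\epsilon_i$. If not, we use $d_j-1\geqslant d_j(1-w_j)$ and find
\[
\Pi(T)\,\Pi(C)\geqslant Ad_j(1-w_i)\geqslant d_i\epsilon_i .
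\]
As $d(I\cup S)\leqslant d(I)\,d_i$, this proves \eqref{stronger}.

For each prime $q$ dividing $d(N)$, choose an index $i$ for which the exponent of $q$ in
$d_i$ is maximal. Replacing $i$ by $\kappa(i)$ as long as this exponent does not drop, we
may assume that $i$ is periodic or that $q\mid a_i$. Since $d_i\geqslant q$ and
$w_i<1/a_i$, in either case $\epsilon_i\geqslant1-1/q$. The set $S$ of the chosen indices
has $d(S)=d(N)$. It has at most $n$ elements, and they come from distinct primes, so
\[
\prod_{i\in S}\epsilon_i\geqslant\prod_{l=2}^{n+1}\Big(1-\frac1l\Big)=\frac1{n+1}.
\]
The last assertion now follows from \eqref{stronger} with $I=\emptyset$.
\end{proof}

For a positive integer $D$ we consider the closed set and the algebra
\[
N(D)=\{i\in N;\ d_i\mid D\},\qquad M(D)=M/\langle x_j;\ j\notin N(D)\rangle .
\]
The following lemma is needed only under condition (b).

\begin{lemma}\label{restriction}
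If $p\geqslant2n\mu D$, then $\dim M(D)\geqslant\Pi(N(D))$. If $p\geqslant\mu^2D$, then
$\dim M(D)=\Pi(N(D))$.
\end{lemma}

\begin{proof}
We may assume that $I=N(D)$ is not empty. Let $h_j$ be obtained from $\partial_jF$ by
setting the variables outside $I$ equal to zero. Then $M(D)$ is the quotient of
$\C[[x_i;\ i\in I]]$ by the ideal $\mathfrak j=\langle h_1,\ldots,h_n\rangle$.

A monomial $x^m$ of $h_j$ comes from a monomial $x_jx^m$ of $F$, and $D\,w(m)\in\Z$. If
$x_jx^m$ has weight $1$, then $Dw_j\in\Z$, that is, $j\in I$. Otherwise, by \eqref{gap},
its weight differs from $1$ by at least $p/(Dd_j)$. This number exceeds
$p/(2\mu D)\geqslant1$, so the weight, being positive, is greater than $1+p/(2\mu D)$. To
sum up, each monomial $x^m$ of $h_j$ satisfies
\[
\big(j\in I\ \text{ and }\ w(m)=1-w_j\big)\qquad\text{or}\qquad w(m)>\frac{p}{2\mu D}.
\]

If $p\geqslant2n\mu D$, we apply Lemma \ref{colength} to the $h_j$ with $j\in I$, taking
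$c_j=1-w_j$ and $\mathfrak b=\langle h_j;\ j\notin I\rangle$. This gives the first
assertion.

If $p\geqslant\mu^2D$, the monomials of the second kind have degree greater than $\mu$.
Let $F_I$ be the sum of the terms of $F$ of weight $1$ that involve only variables in
$I$. Then $h_j\equiv\partial_jF_I$ modulo $\M^{\mu+1}$ for all $j\in N$. Since
$\M^\mu\subset\mathfrak j$, Nakayama's lemma gives $\mathfrak j=J(F_I)$. So $F_I$ has an
isolated singularity, and its Milnor number is $\Pi(I)$ by the formula of Milnor and
Orlik \cite{MO}.
\end{proof}

Given a closed set $I$, define the {\em $I$-weight} of $x_i$ to be $w_i$ if $i\in I$ and
$1/2$ if $i\notin I$. We call $I$ {\em admissible} if every monomial of $F$ has $I$-weight
at least $1$. The empty set is admissible. Let $u_i$ denote the $I$-weight of $x_i$.
Applying Lemma \ref{colength} to the partial derivatives of $F$, with $c_i=1-u_i$ and
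$\mathfrak b=0$, we obtain
\begin{equation}\label{admissible}
\Pi(I)\leqslant\mu\qquad\text{for every admissible set } I .
\end{equation}

\begin{proposition}\label{core}
The set $N$ is admissible.
\end{proposition}

\begin{proof}
Suppose that it is not. Let $I$ be minimal among the closed sets that are not admissible,
and let $x^m$ be a monomial of $F$ of $I$-weight less than $1$. Let $S$ be the set of
indices of the variables occurring in $x^m$. We have
$\sum_{i\in S}w_i\leqslant w(m)<1$, hence $0<1-w(m)\leqslant\eta(S)$, and \eqref{gap}
gives
\begin{equation}\label{start}
p\leqslant d(S)\,\eta(S).
\end{equation}
By Lemma \ref{weights} the right hand side is at most $\mu^{n}$. In view of \eqref{size}
this forces $n\geqslant3$, which settles the proposition under condition (c).

We now split the denominator $d(S)$ into three parts. At most one element of $S$ lies
outside $I$, since each such element contributes at least $1/2$ to the $I$-weight of
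$x^m$. The same monomial shows that the closure of $S\cap I$ is not admissible, so this
closure is $I$. Choose a minimal subset $S'\subset S\cap I$ whose closure is $I$. It is
not empty. Pick $j\in S'$ and put
\[
S_1=S'\setminus\{j\},\qquad S_2=\{j\},\qquad S_3=S\setminus I .
\]
These are disjoint subsets of $S$. For $l=1,2,3$ write $D_l=d(S_l)$ and
$\theta_l=D_l\,\eta(S_l)$. Since $d(S\cap I)=d(I)=d(S')$, we have
$d(S)=\lcm(D_1,D_2,D_3)$.

The set $\overline{S_1}$ is a proper closed subset of $I$, so it is admissible. By
\eqref{relative} and \eqref{admissible},
$\theta_1\leqslant\Pi(\overline{S_1})\leqslant\mu$. The sets $S_2$ and $S_3$ have at most
one element, so $\theta_2,\theta_3\leqslant\mu$ by Lemma \ref{weights}.

Let $G$ be the least common multiple of the three numbers $\gcd(D_l,D_{l'})$, $l\neq l'$.
The exponent of a prime in $G$ is the middle one among its exponents in $D_1,D_2,D_3$.
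Hence $G\,d(S)$ divides $D_1D_2D_3$, and \eqref{start} yields
\begin{equation}\label{three}
p\leqslant\frac{\theta_1\theta_2\theta_3}{G}\leqslant\frac{\mu^3}{G}.
\end{equation}
This settles the proposition under condition (a).

It remains to treat condition (b). We will show that the three factors $\theta_l$ are
bounded by the dimensions of essentially independent pieces of $M$. From (b),
\eqref{three} and $n\geqslant3$ we get
\begin{equation}\label{smallG}
G<27,\qquad p>27\mu^2 .
\end{equation}
As $1-t\geqslant4^{-t}$ for $0\leqslant t\leqslant1/2$, we have
$\eta(S_l)\geqslant\eta(S)>1/4$. So $D_l<4\mu$, and $p>2n\mu D_l$. Put $I_l=N(D_l)$ and
$P_l=\Pi(I_l)$. Since $\overline{S_l}\subset I_l$, inequality \eqref{relative} and Lemma
\ref{restriction} give
\begin{equation}\label{pieces}
\theta_l\leqslant P_l\leqslant\dim M(D_l).
\end{equation}
Consider the natural map
\[
\rho\colon M\longrightarrow M(D_1)\times M(D_2)\times M(D_3).
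\]
There are two cases.\medskip

\noindent{\bf Case 1:} {\em The sets $I_1,I_2,I_3$ are pairwise disjoint.} A variable
$x_i$ with $i\in I_l$ vanishes in the two factors other than $M(D_l)$. So the image of
$\rho$ contains the maximal ideal of each factor, as well as the unit element. By
\eqref{pieces}, its dimension is at least $P_1+P_2+P_3-2$.

No $S_l$ is empty, for otherwise $\theta_l=1$ and \eqref{three} would give
$p\leqslant\mu^2$. Hence no $I_l$ equals $N$. The variables are nonzero in $M$, so each
map $M\to M(D_l)$ has a nonzero kernel. As $M$ is Gorenstein, the three kernels contain
its socle, and $\rho$ is not injective. Thus $P_1+P_2+P_3-2\leqslant\mu-1$. By
\eqref{three}, \eqref{pieces} and the inequality of the arithmetic and geometric means,
\[
p\leqslant P_1P_2P_3\leqslant\frac{(\mu+1)^3}{27},
\]
contrary to (b).\medskip

\noindent{\bf Case 2:} {\em Two of the sets $I_l$ have an element $i$ in common.} Then
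$d_i\mid G$, so $G\geqslant3$. Put $G_l=\gcd(D_l,G)$ and
\[
X_l=\Pi\big(I_l\setminus N(G_l)\big)=\frac{P_l}{\Pi(N(G_l))}.
\]
Inequality \eqref{relative}, for the closed set $N(G_l)$ and the set $S_l$, gives
$\theta_l\leqslant GX_l$. Hence $p\leqslant X_l\,\mu^2$ by \eqref{three}, and $X_l>27$ by
\eqref{smallG}.

Let $K_l$ be the kernel of the projection $M(D_l)\to M(G_l)$. By \eqref{smallG} we have
$p>\mu^2G_l$, so Lemma \ref{restriction} and \eqref{pieces} give
\[
\dim K_l\geqslant P_l-\Pi(N(G_l))=P_l\Big(1-\frac1{X_l}\Big)>\frac{26}{27}\,P_l .
\]
The ideal $K_l$ is generated by the variables $x_i$ with $d_i\mid D_l$ and $d_i\nmid G$.
By the definition of $G$, these variables vanish in the other two factors. So the image
of $\rho$ contains $K_1\times K_2\times K_3$, and $P_1+P_2+P_3<\frac{27}{26}\mu$.
Therefore
\[
p\leqslant\frac{P_1P_2P_3}{3}<\frac13\Big(\frac{27}{26}\Big)^3\frac{\mu^3}{27}
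<\frac{\mu^3}{27},
\]
again contrary to (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Proposition \ref{core}, every monomial $x^m$ of $F$ has $w(m)\geqslant1$. By
\eqref{admissible} and Lemma \ref{denominators},
\[
d(N)\leqslant(n+1)\,\Pi(N)\leqslant(n+1)\mu .
\]
If $w(m)\neq1$, then \eqref{gap} and \eqref{size} give
$w(m)\geqslant1+p/d(N)>1+\mu$.
\end{proof}

We end with a comment on the cubic bound. Whether it is optimal depends on a question
about primes:

\medskip
\noindent{\em Does the polynomial $m^3-3m^2-m+1$ of \eqref{primes} take infinitely many
prime values?}
\medskip

This polynomial is irreducible and its values have no common divisor, so Bunyakovsky's
conjecture predicts that it does. In that case Example \ref{cubic} shows that $1/27$
cannot be replaced by a smaller constant in Theorem \ref{main}. Without such a
hypothesis, what we have shown is that the best exponent valid in all dimensions lies
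between $2$ and $3$, and that for plane curves it equals $2$.

\begin{thebibliography}{BGM2}

\bibitem[BGM1]{BGM1} Y. Boubakri, G.-M. Greuel and T. Markwig, {\em Normal forms of
hypersurface singularities in positive characteristic}, Mosc. Math. J. 11 (2011),
657--683.

\bibitem[BGM2]{BGM2} Y. Boubakri, G.-M. Greuel and T. Markwig, {\em Invariants of
hypersurface singularities in positive characteristic}, Rev. Mat. Complut. 25 (2012),
61--85.

\bibitem[FT]{FT} M. Furuya and M. Tomari, {\em A characterization of
semi-quasihomogeneous functions in terms of the Milnor number}, Proc. Amer. Math. Soc.
132 (2004), 1885--1890.

\bibitem[GL]{GL} V. Gonz\'alez-Aguilera and A. Liendo, {\em On the order of an
automorphism of a smooth hypersurface}, Israel J. Math. 197 (2013), 29--49.

\bibitem[Gr]{Gr} G.-M. Greuel, {\em Constant Milnor number implies constant multiplicity
for quasihomogeneous singularities}, Manuscripta Math. 56 (1986), 159--166.

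\bibitem[GK]{GK} G.-M. Greuel and H. Kr\"oning, {\em Simple singularities in positive
characteristic}, Math. Z. 203 (1990), 339--354.

\bibitem[HRS]{HRS} A. Hefez, J.H.O. Rodrigues and R. Salom\~ao, {\em The Milnor number of
plane branches with tame semigroups of values}, Bull. Braz. Math. Soc. 49 (2018),
789--809.

\bibitem[HK]{HK} C. Hertling and R. Kurbel, {\em On the classification of
quasihomogeneous singularities}, J. Singul. 4 (2012), 131--153.

\bibitem[LS]{LS} L\^e D\~ung Tr\'ang and K. Saito, {\em La constance du nombre de Milnor
donne des bonnes stratifications}, C. R. Acad. Sci. Paris S\'er. A 277 (1973), 793--795.

\bibitem[MO]{MO} J. Milnor and P. Orlik, {\em Isolated singularities defined by weighted
homogeneous polynomials}, Topology 9 (1970), 385--393.

\bibitem[RS]{RS} A.N. Rudakov and I.R. Shafarevich, {\em Inseparable morphisms of
algebraic surfaces}, Math. USSR Izv. 10 (1976), 1205--1237.

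\bibitem[Sa]{Sa} K. Saito, {\em Quasihomogene isolierte Singularit\"aten von
Hyperfl\"achen}, Invent. Math. 14 (1971), 123--142.

\bibitem[Te]{Te} B. Teissier, {\em Cycles \'evanescents, sections planes et conditions de
Whitney}, Ast\'erisque 7--8 (1973), 285--362.

\bibitem[Za]{Za} O. Zariski, {\em Characterization of plane algebroid curves whose module
of differentials has maximum torsion}, Proc. Nat. Acad. Sci. U.S.A. 56 (1966), 781--786.

\end{thebibliography}

\end{document}
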